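# The Convergence Rate of One-Bit Null Space Learning Is Governed by the Channel Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The One-Bit Null Space Learning Algorithm (OBNSLA) of Noam and Goldsmith lets a transmitter with $n$ antennas learn the null space of an interference channel by inexact cyclic Jacobi rotations. Its known global guarantee removes a fraction $2^{-(n-1)(n-2)/2}$ of the squared off-diagonal norm per sweep. This paper shows that the exponential cost depends only on the rank $r$ of the channel. Two sweeps of the unmodified algorithm always remove a fraction $2^{-O(r)}n^{-2}$, up to a term due to the line search. They remove a fraction $2^{-O(r)}$, independent of $n$, unless the off-diagonal norm is comparable to an eigenvalue. Consequently, $2^{O(r)}(n^2+\log(1/\epsilon))$ sweeps give relative accuracy $\epsilon$, and for sufficiently small line search errors $\eta$ the squared error floor is $2^{O(r)}n\eta^2$. Examples show that the exponential in $r$, the factor $n$ in the floor, a polynomial loss near the eigenvalues, and the use of two sweeps are all unavoidable under the line search guarantee.

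## I. Introduction

In underlay cognitive radio, a Secondary User (SU) may share a band with a Primary User (PU) by transmitting in the null space of the channel $H$ between them. Noam and Goldsmith [1] showed that the SU can learn this space while observing only whether its interference went up or down. Their OBNSLA runs the row-cyclic Jacobi method on $G=H^*H$ and finds each rotation by binary search. Their main theorem gives a global linear rate and an error floor, and both deteriorate like $2^{n^2/2}$ in the number $n$ of SU antennas.

This dependence comes from the theory of the exact method. Forsythe and Henrici [2] proved its convergence, and Henrici and Zimmermann [3] and Fernando [4] obtained the rate used in [1]. Hari and Begović Kovač [5] treated wider classes of cyclic orderings. The published global bounds that we know for the row-cyclic ordering are all at least exponential in $n$, and none exploits low rank. In contrast, Brent and Luk [6] conjectured that $O(\log n)$ sweeps suffice. Polynomial rates are known when the pivots are chosen greedily or at random [7], and cutting plane methods offer another approach to one-bit channel learning [8]. These are different algorithms.

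Our first contribution is a convergence analysis of the OBNSLA, unchanged, in which the exponent is linear in the rank $r$ and free of $n$. The rank is at most the number of PU receive antennas, which is typically small. For $r=O(\log n)$ the number of sweeps is polynomial in $n$, with no assumption on eigenvalue gaps or conditioning. Our second contribution is a set of lower bounds that account for the form of the result.

## II. The One-Bit Null Space Learning Algorithm

Let $G=H^*H$ have order $n$ and rank $1\le r<n$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_r>0=\lambda_{r+1}=\dots=\lambda_n$. Norms are Euclidean or Frobenius. The letter $C$ denotes a sufficiently large absolute constant, which may change between statements. Polynomial factors in $r$ are absorbed into $C^r$.

### A. Review of the Algorithm

The SU maintains a unitary matrix $W=[w_1,\dots,w_n]$, initially the identity. A *rotation* $(i,j)$, $i<j$, replaces two columns by

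$$w_i'=cw_i+sw_j,\qquad w_j'=-\bar s w_i+cw_j,\qquad c=\cos\theta,\quad s=e^{-\mathrm i\phi}\sin\theta .$$

*Row* $i$ consists of the rotations $(i,i+1),\dots,(i,n)$, and a *sweep* consists of rows $1,\dots,n-1$.

Let $\phi^J$ minimize $\|Hw_i'\|$ at $\theta=\pi/4$. For given $\phi$, let $\theta^J(\phi)$ be a minimizer of $\|Hw_i'\|$ over $\theta$, shifted by a multiple of $\pi/2$ into $[-\pi/4,\pi/4]$. The line searches of [1] guarantee

$$|\phi-\phi^J|\le\eta,\qquad |\theta-\theta^J(\phi)|\le\eta. \tag{1}$$

We assume $\eta\le1/4$. A *run* is any sequence of sweeps satisfying (1), with any choice among equal minimizers.

Write $A=W^*GW$. The *level* of column $i$ is $d_i=a_{ii}=\|Hw_i\|^2$, and $d_{(1)}\ge\dots\ge d_{(n)}$ are the sorted levels. Define

$$P^2=\sum_{i<j}|a_{ij}|^2,\qquad T=\sum_{i>r}d_{(i)} .$$

The SU transmits on the $n-r$ columns of lowest level, so $T$ is their total interference. We write $P_t,T_t$ for the values after $t$ sweeps.

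### B. The Known Global Bound

Theorem 3 of [1] states that

$$P_{t+1}^2\le\left(1-2^{-(n-1)(n-2)/2}\right)P_t^2+(7+2\sqrt2)(n^2-n)\eta^2\|G\|^2. \tag{2}$$

The resulting floor for $P_t^2$ is of order $2^{(n-1)(n-2)/2}n^2\eta^2\|G\|^2$. For a modified algorithm, [1] also gives a floor of order $n^2\eta^2\|G\|^2$ once $P_t$ is below the eigenvalue gaps.

## III. Algorithm Convergence

The following theorem replaces (2).

**Theorem 1.** There is an absolute constant $C$ such that every run satisfies, for all $t\ge0$,

$$P_{t+2}^2\le(1-\gamma_t)P_t^2+20n\eta^2\|G\|^2, \tag{3}$$

where

$$\gamma_t=\begin{cases}C^{-r}&\text{if $G$ has no eigenvalue in }[C^{-r}P_t,\;C^rP_t],\\ C^{-r}n^{-2}&\text{otherwise.}\end{cases}$$

*Proof:* See Appendices A–C.

The proof has two parts. First, any $r+1$ vectors $Hw_i$ are linearly dependent, and this forces the entries treated in a sweep to have total modulus at least $C^{-r}T$. Second, the entries in the rows and columns of the $r$ highest levels cannot escape two consecutive sweeps, however the remaining columns are rotated among themselves.

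The slower rate applies only in $r$ windows of values of $P_t$. It therefore causes a delay but does not affect the eventual rate.

**Corollary 2.** Let $0<\epsilon\le1/2$, and suppose that

$$\eta\le C^{-r}n^{-1/2}\epsilon,\qquad \eta\le C^{-r}n^{-3/2}\max\{\epsilon,\lambda_r/\|G\|\}.$$

Then $P_t\le\epsilon\|G\|$ for all $t\ge C^r(n^2+\log(1/\epsilon))$. In particular, if $\eta\le C^{-r}n^{-3/2}\lambda_r/\|G\|$, then

$$\limsup_t P_t^2\le C^{2r}n\eta^2\|G\|^2. \tag{4}$$

*Proof:* Let $C_0$ be the constant of Theorem 1. Suppose $P_t\ge\epsilon\|G\|/2$. In the slow case we also have $P_t\ge C_0^{-r}\lambda_r$. In either case the hypotheses make the last term of (3) at most $\gamma_tP_t^2/2$, so $P_{t+2}^2\le(1-\gamma_t/2)P_t^2$. If instead $P_t<\epsilon\|G\|/2$, then $P_{t+2}\le\epsilon\|G\|$.

Hence, along each parity class of $t$, $P_t$ decreases until it is at most $\epsilon\|G\|$, and it then stays in that range. Each of the $r$ windows has logarithmic width $2r\log C_0$, so there are $O(r^2C_0^rn^2)$ slow steps. Since $P_t\le\|G\|$, there are $O(C_0^r\log(1/\epsilon))$ fast steps. For (4), take $\epsilon=C^r\sqrt n\,\eta$, or let $\epsilon\to0$ if $\eta=0$. ∎

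We next turn to the interference.

**Proposition 3.** If $1\le h\le r$ and $\lambda_h>\lambda_{h+1}$, then

$$T\le\sum_{i>h}\lambda_i+\frac{2P^2}{\lambda_h-\lambda_{h+1}} .$$

In particular, $T\le2P^2/\lambda_r$.

*Proof:* By Schur's majorization theorem [9], $D_l=\sum_{i\le l}(\lambda_i-d_{(i)})\ge0$ and $D_n=0$. Summation by parts gives

$$2P^2=\sum_i(\lambda_i^2-d_{(i)}^2)=\sum_{l<n}D_l(\lambda_l-\lambda_{l+1}+d_{(l)}-d_{(l+1)})\ge D_h(\lambda_h-\lambda_{h+1}).$$

Finally, $T\le\sum_{i>h}d_{(i)}=\sum_{i>h}\lambda_i+D_h$. ∎

This supplies the factor $1/\lambda_r$ that homogeneity requires in [1, Proposition 6]. With (4) it gives an interference floor $C^rn\eta^2\|G\|^2/\lambda_r$. The next theorem gives a floor of order $\eta^2$ that does not involve $\lambda_r$, which the SU does not know.

**Theorem 4.** Let $0<\epsilon\le1/2$ and $\eta^2\le C^{-r}n^{-3}\epsilon$. Then every run satisfies $T_t\le\epsilon\operatorname{tr}G$ for all $t\ge C^rn^2\log(1/\epsilon)$.

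*Proof:* See Appendix D.

Thus $O(r+\log(n/\epsilon))$ bisection steps per line search protect the PU, whereas (2) calls for order $n^2$ steps. Since only (1) is used, these results also hold for the continuous-feedback algorithm covered by [1, Corollary 8].

## IV. Tightness of the Bounds

One might hope that (3) holds with $\gamma_t=C^{-r}$ at all times, or even with an absolute constant. Both statements are false.

**Theorem 5.** Let $0<\eta\le1/4$.

**(a)** If $n\eta^2\le1/10$, then $G=\operatorname{diag}(1,0,\dots,0)$ has a run with $P_t^2\ge n\eta^2/4$ and $T_t\ge n\eta^2/4$ for all $t\ge1$.

**(b)** Let $6\le r<n$, $h=\lfloor(r-2)/4\rfloor$ and $a=\min\{1,2^{h/2}\eta\}$. Some $G$ of rank $r$ with $\|G\|^2\le25r$ has a run with $P_t=2a$ for all $t$. If $a=1$, then also $T_t\ge1$ for all $t$.

**(c)** Let $L\ge1$, $N\ge2$ and $n\ge N(CL\log(1/\eta))^L$. Some $G$ of rank one with $\|G\|=1$ has a run with $P_0^2\le\frac12$, $P_L^2=\frac12(1-1/N)$ and $T_L=1-1/N$.

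**(d)** If $n\ge C\log(1/\eta)$, some $G$ of rank one with $\|G\|=1$ has a run with $P_0^2\le\eta$ and $P_1^2=\eta(1-\eta)$.

*Proof:* See Appendix E.

Part (a) shows that the dependence of (4) on $n$ and $\eta$ is optimal. Part (b), with $n=r+1$, shows that the exponential in $r$ cannot be removed from (3) or (4). Errors of size $2^{-\Theta(r)}$ can stop the learning permanently.

Part (c), with $L=2$ and $\eta=1/n$, shows that the slow value of $\gamma_t$ must be $O(n^{-1}\log^2n)$, even for rank one. With $N=2$ and $\eta=n^{-2}$, it shows that $\Omega(\log n/\log\log n)$ sweeps may be needed. Part (d), with $\eta=2^{-\Theta(n)}$, shows that a one-sweep version of (3) would need $\gamma_t\le2^{-\Omega(n)}$.

These examples concern all runs permitted by (1), and part (b) uses the freedom to break ties. They limit every analysis based on (1), but need not occur in a particular implementation of the binary search.

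## V. Summary and Future Research

The exponential part of the convergence bound for the OBNSLA is $2^{\Theta(r)}$. Outside $r$ windows the rate does not depend on the number of SU antennas, and the floor (4) is optimal up to the value of $C$.

We have not determined the exact polynomial cost of the windows. For fixed rank, the exponent of $n$ in the slow rate lies between 1 and 2. The worst-case number of sweeps needed for constant accuracy lies between $\Omega(\log n/\log\log n)$ and $O(n^2)$. Closing these gaps, and treating noisy comparisons, remain open.

## Appendix A: Rotations and Sweeps

A rotation changes a $2\times2$ principal block of $A$ from $\begin{pmatrix}x&p\\ \bar p&y\end{pmatrix}$ to $\begin{pmatrix}x'&q\\ \bar q&y'\end{pmatrix}$. Put $b=|p|+|q|$. Sums without limits run over the rotations of a sweep. Direct computation gives

$$x'-x=y-y'=|s|^2(y-x)+2c\operatorname{Re}(sp),\qquad q=c\bar s(y-x)+c^2p-\bar s^2\bar p .$$

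If $c\ge1/2$, it follows that

$$|s|\,|x-y|\le2b,\qquad |x'-x|=|y'-y|\le4|s|b. \tag{5}$$

Both $P^2$ and the product $xy$ change by

$$|q|^2-|p|^2\le2|q|^2-b^2/2. \tag{6}$$

In a sweep, each column meets the others in increasing order of their indices. Rotations on disjoint pairs commute, so every schedule with this property produces the same vectors; this equivalence is classical [10]. In particular, a sweep run backward, with the indices reversed, is again a sweep, with the same values of $c$ and $b$. Reversed orderings are also used in [5].

**Lemma 6.** In a run, $c\ge1/2$ and $|q|^2\le\frac54\eta^2(x+y)^2$. Moreover,

$$\sum(x+y)\le2n\operatorname{tr}G,\qquad \sum|q|^2\le5n\eta^2\|G\|^2 .$$

*Proof:* We have $|\theta|\le\pi/4+\eta\le\pi/3$. With $z=e^{-\mathrm i\phi}p$,

$$e^{-\mathrm i\phi}q=\tfrac12(y-x)\sin2\theta+\operatorname{Re}z\,\cos2\theta+\mathrm i\operatorname{Im}z .$$

The real part equals $\frac12\partial x'/\partial\theta$, so it vanishes at $\theta^J(\phi)$. Its derivative in $\theta$ is bounded in modulus by $\sqrt{(x-y)^2+4|p|^2}\le x+y$. The imaginary part vanishes at $\phi^J$, so its modulus is at most $\eta|p|\le\eta(x+y)/2$. This bounds $q$.

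Now schedule the rotations by increasing $i+j$. There are fewer than $2n$ stages, each acting on disjoint pairs. Within a stage, the values $x+y$ sum to at most $\operatorname{tr}G$, and the values $x^2+y^2$ sum to at most $\|G\|^2$. The two sums follow. ∎

In the rest of Appendices A–C, until the proof of Theorem 1, the rotations are arbitrary subject to $c\ge1/2$.

**Lemma 7.** Consider a sweep starting at $A$. There are numbers $\alpha_{ij},\beta_{ij}\ge0$ for $i\le j$, zero when $i=j$, with $\alpha_{1j}^2=\sum_{l<j}|a_{lj}|^2$ and

$$\alpha_{ij}^2\le\frac{(\alpha_{i+1,j}+|s|\beta_{i,j-1})^2}{c^2}+b^2,\qquad \beta_{ij}^2\le\frac{(\beta_{i,j-1}+|s|\alpha_{i+1,j})^2}{c^2}+b^2. \tag{7}$$

Here $c,s,b$ belong to rotation $(i,j)$. For fixed $i$ or fixed $j$, respectively,

$$\sum_{j\ge i}\alpha_{ij}^2\le P^2+\sum b^2,\qquad \sum_{i\le j}\beta_{ij}^2\le P^2+\sum b^2. \tag{8}$$

*Proof:* Let $w_l^{(j)}$ be column $l$ after it has met all other columns of index at most $j$. Let $V_{ij}$ be the span of $w_i^{(i-1)},\dots,w_j^{(i-1)}$, zero if $j<i$, and let $\Pi_{ij}$ be the orthogonal projection onto it. The rotations $(i,i+1),\dots,(i,j)$ preserve this span, so we have the orthogonal decompositions

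$$V_{ij}=V_{i,j-1}\oplus\mathbb Cw_j^{(i-1)}=V_{i+1,j}\oplus\mathbb Cw_i^{(j)} .$$

Define $\alpha_{ij}=\|\Pi_{i,j-1}Gw_j^{(i-1)}\|$ and $\beta_{ij}=\|\Pi_{i+1,j}Gw_i^{(j)}\|$.

Apply $\Pi_{i+1,j-1}G$ to columns $i,j$ before and after rotation $(i,j)$, obtaining $f,g$ and $f',g'$. Then

$$\|f\|=\beta_{i,j-1},\quad \|g'\|=\alpha_{i+1,j},\quad \alpha_{ij}^2=\|g\|^2+|p|^2,\quad \beta_{ij}^2=\|f'\|^2+|q|^2 .$$

Solving $f'=cf+sg$ and $g'=-\bar sf+cg$ gives $g=(g'+\bar sf)/c$ and $f'=(f+sg')/c$. This proves (7).

The first sum in (8) is part of the value of $P^2$ at the start of row $i$, so (6) bounds it. Since $\|f\|^2+\|g\|^2=\|f'\|^2+\|g'\|^2$,

$$\beta_{ij}^2-\beta_{i,j-1}^2=\alpha_{ij}^2-\alpha_{i+1,j}^2+|q|^2-|p|^2 .$$

Summing over all pairs within $\{1,\dots,j\}$ gives the second bound. ∎

By (7),

$$\alpha_{ij},\ \beta_{ij}\le2(\alpha_{i+1,j}+\beta_{i,j-1})+b. \tag{9}$$

Induction on $j-i$ then shows that, for a sweep on any Hermitian matrix of order $h$,

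$$|a_{ij}|\le\tfrac13\,4^{h-1}\max b\qquad(i\ne j). \tag{10}$$

## Appendix B: A Sweep Detects the Interference

For $\tau>0$, put $\tilde b=b/\sqrt{(x+\tau)(y+\tau)}$ and $B=\sum\tilde b$.

**Proposition 8.** The levels at the start of any sweep satisfy

$$\sum_{i>r}\min(d_{(i)},\tau)\le C^r\tau B .$$

Letting $\tau\to\infty$ gives $T\le C^r\sum b$.

The levels need not have a gap, so we average over a threshold, as in a coarea argument. For $u>0$, call a column *heavy* if its level exceeds $u$, and *light* otherwise. Name the columns of a rotation so that $x\ge y$, and define its *cost*

$$\kappa(u)=\mathbf 1\{\text{one of its columns changes type}\}+\frac{b}{\sqrt{xy}}\,\mathbf 1\{u<y\}+|s|\sqrt{\frac yx}\;\mathbf 1\{y\le u<x\}.$$

We claim that

$$\int_0^\tau\kappa(u)\,du\le46\tau\tilde b. \tag{11}$$

Put $X=x+\tau$ and $Y=y+\tau$, so that $y/x\le Y/X$.

- The second term contributes $\min(y,\tau)\,b/\sqrt{xy}\le\min(y,\tau)(Y/y)\tilde b\le2\tau\tilde b$.
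- The third term contributes only if $y<\tau$. By (5), it then contributes at most $2b\sqrt{y/x}\le2Y\tilde b\le4\tau\tilde b$.
- The first term contributes at most $\tau\le10\tau\tilde b$ if $\tilde b>1/10$. Otherwise, (5) gives $|s|X\le Y+2b$, so each level moves by at most $4Y(\tilde b+2\tilde b^2)\le5Y\tilde b\le Y/2$. If $y\ge3\tau$, all four levels are at least $\tau$ and the contribution is zero. If $y<3\tau$, it is at most $40\tau\tilde b$.

This proves (11).

**Lemma 9.** Let $J$ be an interval of indices containing at most $r+1$ initially heavy columns. Let $\kappa_J$ be the total cost of the rotations having an index in $J$, and suppose $\kappa_J\le1/10$. At the start of row $\min J$, the unit vectors $g_l=Hw_l/\|Hw_l\|$ of these columns satisfy

$$|g_i^*g_j|\le21\cdot4^r\kappa_J\qquad(i\ne j).$$

*Proof:* No column in $J$ changes type. The rotations inside $J$ form a sweep on the columns of $J$ as they stand at the start of row $\min J$. We follow the vectors $g_l$ through this sweep, using the elementary fact that

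$$\|v-e\|\le\varepsilon,\quad\big|\|e\|-1\big|\le\varepsilon'\quad\Longrightarrow\quad\big\|v/\|v\|-e\big\|\le2\varepsilon+\varepsilon' .$$

Suppose a heavy column $l$ meets a light one. Then $\|Hw_l'/(c\sqrt x)-g_l\|\le2\kappa$, so $g_l$ moves by at most $4\kappa$.

Suppose two heavy columns $i,j$ meet. By (5),

$$\|Hw_i'/\sqrt x-(cg_i+sg_j)\|=|s|\,\big|\sqrt{y/x}-1\big|\le2\kappa .$$

Also $|g_i^*g_j|\le\kappa$, so $\|cg_i+sg_j\|$ is within $\kappa$ of 1. Hence $g_i'$ is within $5\kappa$ of $cg_i+sg_j$. Likewise, $g_j'$ is within $5\kappa$ of $-\bar sg_i+cg_j$. Since $x'y'\ge xy(1-\kappa^2)$, we also have $|g_i^*g_j|+|g_i'^*g_j'|\le2\kappa$.

Now start from the same unit vectors and apply to them only the rotations between heavy columns, without renormalizing. Rotations preserve the Frobenius norm, so these ideal vectors stay within $10\kappa_J\le1$ of the actual ones. Their inner products therefore differ from the actual ones by at most $30\kappa_J$. The ideal process is a sweep on a Gram matrix of order at most $r+1$, with every $b\le62\kappa_J$. Apply (10). ∎

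*Proof of Proposition 8:* Let $\delta=1/(21r4^r)$. Any $r+1$ vectors in the range of $H$ have a singular Gram matrix. By Gershgorin's theorem and Lemma 9, an interval with exactly $r+1$ heavy columns therefore has $\kappa_J\ge\delta$.

Let $N(u)$ be the initial number of heavy columns, and let $K(u)=\sum\kappa(u)$. There are $\lfloor N(u)/(r+1)\rfloor$ disjoint intervals of this kind, and each rotation touches at most two of them. Thus

$$(N(u)-r)_+\le(r+1)\lfloor N(u)/(r+1)\rfloor\le2(r+1)K(u)/\delta .$$

Integrate over $0<u<\tau$ and use (11). ∎

## Appendix C: Proof of Theorem 1

**Proposition 10.** Let $P,T$ be the values between two consecutive sweeps, and let $\sigma^2$ be the sum of $b^2$ over both sweeps. Then $P\le C^r(T+\sigma)$.

*Proof:* We may assume $P>0$, $T\le5^{-r}P/2$ and $\sigma\le5^{-r}P/(24r)$. Let $h$ be the least nonnegative integer for which the $n-h$ lowest levels sum to at most $u=5^{-h}P/2$. Since $\operatorname{tr}G\ge P$, we have $1\le h\le r$, and so $\sigma\le u/(12r)$. By minimality, each of the $h$ highest levels exceeds $4u$. In this proof, these $h$ indices are called heavy and the others light. We first consider the later sweep.

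*The two groups stay separated.* Suppose that, so far, all heavy levels have been at least $3u$ and the light levels have summed to at most $2u$. By (5), a rotation between the groups has

$$|s|\le2b/u \tag{12}$$

and moves each of its levels by at most $8b^2/u$. A heavy column meets fewer than $r$ other heavy columns, and each such meeting moves its level by at most $4\sigma$. Rotations between light columns preserve their total level. Since $8\sigma^2/u+4r\sigma<u$, induction shows that the separation, and hence (12), holds throughout the sweep.

*Passing light columns costs little.* Let $j$ be heavy, and let $i_1,\dots,i_2<j$ be consecutive light indices. Induction on (7) gives

$$\alpha_{i_1j}\le\Big(\prod c^{-1}\Big)\Big(\alpha_{i_2+1,j}+\sum|s|\beta_{i,j-1}+\big(\textstyle\sum b^2\big)^{1/2}\Big),$$

where the product and sums run over the rotations $(i,j)$ with $i_1\le i\le i_2$. By (12), $\sum|s|^2\le4\sigma^2/u^2\le1/36$, so the product is at most 2. By the Cauchy–Schwarz inequality and (8), the middle sum is at most $3\sigma P/u$. Hence

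$$\alpha_{i_1j}\le2(\alpha_{i_2+1,j}+E),\qquad E=4\sigma P/u\le8\cdot5^r\sigma. \tag{13}$$

In the same way, $\beta_{ij_2}\le2(\beta_{i,j_1-1}+E)$ when $i$ is heavy and $j_1,\dots,j_2>i$ are consecutive light indices.

*Induction over the heavy columns.* Consider the intervals $[i,j]$ with exactly $l+1$ heavy indices. Let $M_l$ be the maximum, over these intervals, of $\alpha_{ij}$ with $j$ heavy and of $\beta_{ij}$ with $i$ heavy. By (13), $M_0\le2E$. One application of (9) to two heavy columns, followed by (13), gives

$$M_l\le2(4M_{l-1}+\sigma+E)\le8M_{l-1}+4E .$$

Thus $M_l\le3\cdot8^lE$. In particular, $\sum_{i<j}|a_{ij}|^2=\alpha_{1j}^2\le C^r\sigma^2$ for every heavy $j$.

*The earlier sweep.* Run the earlier sweep backward with the indices reversed. The same argument gives $\sum_{j>i}|a_{ij}|^2\le C^r\sigma^2$ for every heavy $i$.

These two bounds cover all entries with a heavy index. Since $|a_{ij}|^2\le d_id_j$, the remaining entries contribute at most $u^2/2\le P^2/2$ to $P^2$. Hence $P^2\le C^r\sigma^2$. ∎

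*Proof of Theorem 1:* Let $\sigma^2$ be the sum of $b^2$ over sweeps $t+1$ and $t+2$. By (6) and Lemma 6,

$$P_{t+2}^2\le P_t^2-\sigma^2/2+20n\eta^2\|G\|^2. \tag{14}$$

Also $|P_{t+1}^2-P_t^2|\le\sigma^2$, so Proposition 10 yields an absolute constant $C_1\ge1$ with

$$P_t\le C_1^r(T_{t+1}+\sigma). \tag{15}$$

Proposition 8 and the Cauchy–Schwarz inequality give $T_{t+1}\le C^rn\sigma$. Hence $P_t\le C^rn\sigma$, and (14) gives the slow rate.

Now put $R=2(r+8)C_1^r$, and suppose that $G$ has no eigenvalue in $[P_t/R,RP_t]$. If $\sigma\ge P_t$, then (14) already gives the fast rate. Otherwise $P_{t+1}^2\le2P_t^2$. Since $\lambda_1\ge\|G\|/\sqrt r\ge P_t/R$, the number $h$ of eigenvalues above $RP_t$ is positive, and $\lambda_h-\lambda_{h+1}\ge RP_t/2$. Proposition 3 gives

$$T_{t+1}\le(r+8)P_t/R=P_t/(2C_1^r).$$

By (15), $P_t\le2C_1^r\sigma$, and (14) gives the fast rate. ∎

## Appendix D: Proof of Theorem 4

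Put $\tau=\epsilon\operatorname{tr}G/(7(r+1))$ and

$$\Gamma=\sum_i\log(1+d_i/\tau)-\log\det(I+G/\tau).$$

This is a regularized form of the determinant potential used for random pivoting in [7], [11]; see also [12]. By (6), a rotation increases $\Gamma$ by at most $2|q|^2/(\tau(x+y))-\tilde b^2/2$, and it has no effect if $x+y=0$. Lemma 6 and the Cauchy–Schwarz inequality give

$$\Gamma_{t+1}\le\Gamma_t-B^2/n^2+35(r+1)n\eta^2/\epsilon, \tag{16}$$

where $B$ refers to sweep $t+1$.

*If $B\le C^{-r}$, then $\Gamma_t\le1/2$.* By (11), some $u\in(0,\tau/(8r))$ has $K(u)\le368rB<\delta/(8r)$. At this threshold there are at most $r$ heavy columns, as shown in Appendix B. Lemma 9 with $J=[1,n]$ bounds the inner products of their vectors $g_l$ by $1/(8r^2)$.

Take the principal block of $I+A/\tau$ on the heavy indices and scale it to unit diagonal. By Gershgorin's theorem its determinant is at least $(1-1/(8r))^r\ge7/8$. By eigenvalue interlacing, $\det(I+A/\tau)$ is at least the determinant of the unscaled block. By Proposition 8, the light levels sum to at most $ru+C^r\tau B\le\tau/4$. Therefore $\Gamma_t\le\frac14+\log\frac87\le\frac12$.

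*The potential falls to 1.* Let $\Lambda=\log(e+\operatorname{tr}G/\tau)$. Each $\log(1+d_i/\tau)$ is at most $\Lambda\min(d_i/\tau,1)$, so Proposition 8 gives $\Gamma_t\le\Lambda(r+C^rB)$. Together with the previous step, this shows that $\Gamma_t>1/2$ implies $B\ge C^{-r}\max(1,\Gamma_t/\Lambda)$.

By (16) and the hypothesis on $\eta$, there is $\rho=C^{-r}n^{-2}\le1/2$ such that

$$\Gamma_{t+1}\le\begin{cases}\Gamma_t-\rho\max(1,\Gamma_t/\Lambda)^2&\text{if }\Gamma_t>1/2,\\ 1&\text{otherwise.}\end{cases}$$

As long as $\Gamma$ exceeds $\Lambda$, its reciprocal grows by at least $\rho/\Lambda^2$ per sweep. After that, $\Gamma$ falls by at least $\rho$ per sweep until it is at most 1, where it remains. Hence $\Gamma_t\le1$ for all $t\ge2\Lambda/\rho+2$, and this bound is at most $C^rn^2\log(1/\epsilon)$.

*If $\Gamma\le1$, then $T\le\epsilon\operatorname{tr}G$.* We have

$$\Gamma=\int_0^\infty\frac{F(u)\,du}{(u+\tau)^2},\qquad F(u)=\sum_i\min(d_i,u)-\sum_i\min(\lambda_i,u),$$

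and $F\ge0$ by majorization. Let $u\le u_0=T/(r+1)$. Either $d_{(r+1)}\ge u$, or the $n-r$ lowest levels contribute their full sum $T$ to the first sum. In both cases that sum is at least $(r+1)u$, while the second is at most $ru$. Thus $F(u)\ge u$, and $1\ge\Gamma\ge\log(1+u_0/\tau)-1$. It follows that $u_0\le7\tau$. ∎

## Appendix E: Proof of Theorem 5

For rank one, $P^2=\sum_{i<j}d_id_j$. An exact rotation of two unequal levels gives their sum to the higher column. An error $\eta$ in $\theta$ leaves $(x+y)\sin^2\eta$ on the other column.

**(a)** Make an error $\eta$ in each rotation of row 1, and no other errors. By induction, columns $2,\dots,n$ have total level at most $n\eta^2$ at the start of each sweep and at most $2n\eta^2$ during row 1. Hence $d_1\ge4/5$ at all times. After each sweep, $T\ge\frac45(n-1)\sin^2\eta$ and $P^2\ge\frac45T$, which gives the claim.

**(b)** Let $\xi^2=1/(2^{h+1}-1)$, and let $\omega\in\mathbb R^{2h}$ be the positive vector whose squared entries are

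$$\xi^2(1,2,\dots,2^{h-1},2^{h-1},\dots,2,1).$$

Then $(\xi,\omega)$ is a unit vector, and $\omega_j^2\le\xi^2+\sum_{l<j}\omega_l^2$. Rotating the first coordinate against each of the others in turn, with angles of modulus at most $\pi/4$, can therefore carry $(\xi,\omega)$ to $(1,0)$. Call this *collecting*. Since $\omega$ is symmetric, such rotations in the same order can also carry $(1,0)$ to $(\xi,\omega)$. Call this *spreading*.

Put $Y=\{3,\dots,2h+2\}$ and $Z=\{2h+3,\dots,4h+2\}$. Let $v$ and $z$ be unit vectors supported on the classes $\{1\}\cup Y$ and $\{2\}\cup Z$, initially equal there to $(\xi,\omega)$ and $(1,0)$. Let $D$ be diagonal, with value 1 on the first class and 4 on the second. Consider

$$A=D+2a(vz^T+zv^T).$$

Its eigenvalues lie in $[0,5]$. Its rank is $4h+2$ if $a<1$ and $4h+1$ if $a=1$. Append a diagonal block of ones and zeros to obtain $G$ of order $n$ and rank $r$. The appended columns are never rotated, which is exact.

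In odd sweeps, let row 1 collect $v$ and row 2 spread $z$. In even sweeps, let row 1 spread $v$ and row 2 collect $z$. All other angles are zero. Within a class, every $2\times2$ block is a multiple of the identity, so these angles are exact.

For a rotation between the classes, the entry is $2av_iz_j$, and $|v_iz_j|\le\xi$ at that moment:

| Rotation | Odd sweep | Even sweep |
|---|---|---|
| $(1,2)$ | $v_1=\xi$ | $z_2=\xi$ |
| $(1,j)$, $j\in Z$ | $z_j=0$ | $v_1=\xi$ |
| $(2,i)$, $i\in Y$ | $v_i=0$ | $z_2=\xi$ |
| $(i,j)\in Y\times Z$ | $v_i=0$ | $z_j=0$ |

The two levels differ by 3, so $|\theta^J|\le2a\xi/3\le\eta$, and the angle zero satisfies (1). The run has period two sweeps, and $P=2a$ throughout. If $a=1$, then $r+1$ levels are at least 1, so $T\ge1$.

**(c)** For rank one, (1) permits the following moves on levels $(x,y)$:

1. no change, if $xy=0$;
2. $(x,y)\to(x+y,0)$, if $x>y$;
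3. $(0,y)\to(\varepsilon,y-\varepsilon)$, if $0\le\varepsilon\le y\sin^2\eta$.

Given a list of levels $(y_1,\dots,y_M)$ with $y_M>0$, we construct a longer list that one sweep can turn into it. Trailing zeros are ignored. Let $\mu$ be the least positive entry. For each $i<M$ with $y_i>0$, let $k_i$ be the least integer with

$$\varepsilon_i=(2/3)^{k_i}y_i\le\tfrac13\mu\sin^2\eta .$$

Define *packet* $i$ as the list $\frac12\varepsilon_i(3/2)^l$ for $l=0,\dots,k_i-1$. Its sum is $y_i-\varepsilon_i$, and its last entry is $y_i/3$. The new list consists of $M-1$ zeros, then $y_M$, then the packets in decreasing order of $i$. Finally, add $\varepsilon_i$ to the entry just before packet $i$.

In row $i$, column $i$ starts at level zero and uses move 1 until it reaches the entry before packet $i$. That entry is at least $\mu/3$, so it can take $\varepsilon_i$ by move 3. It then absorbs its packet by move 2 and reaches level $y_i$. All later entries have been emptied by earlier rows. Rows without a packet use only move 1. Thus the sweep produces the given list.

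Let $R$ be the ratio of the largest to the least positive entry of the given list. Then $k_i\le1+\log_{3/2}(3R/\sin^2\eta)$. The positive entries of the new list are at least $\mu\sin^2\eta/9$, and its maximum is at most $4/3$ times the old one. Its ratio is therefore at most $12R/\sin^2\eta$.

Start from $N$ entries equal to $1/N$ and repeat the construction $L$ times. Each step multiplies the length by at most $CL\log(1/\eta)$. Pad the final list with zeros, and take $H$ to be the row vector of its square roots. Then $\|G\|=1$ and $P_0^2\le1/2$, and after $L$ sweeps the levels are the $N$ equal entries.

**(d)** Apply the construction once to $(\eta,1-\eta)$. The new list has length $O(\log(1/\eta))$ and an entry of at least $1-\eta$. Hence $P_0^2\le\frac12(1-(1-\eta)^2)\le\eta$, while $P_1^2=\eta(1-\eta)$. ∎
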